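# An Optimal Causal Process Approach to Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process approach proposes that non-relativistic quantum mechanics (NRQM) emerges from a discrete dynamics in which information travels at finite speed. This paper determines how accurately that can happen. For a class of Hamiltonians containing all many-body Coulomb systems, a finite lattice process of speed $c$ reproduces the evolution over a time $T$ of every state of energy at most $mv^2/2$, $v<c$, with error $\exp[-(1+o(1))\gamma(c,v)mT/\hbar]$. The exponent $\gamma$ is given in closed form by elliptic integrals. It is optimal: for a free particle no causal process does better, whatever its internal states or time step. As $c\to\infty$ the logarithm of the optimal error is asymptotic to $-(\pi/8)(mc^2T/\hbar)\log(c/v)$.

## I. Introduction

Three lines of work seek to recover the Schrödinger equation from a dynamics with bounded speed.

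The first is the process approach of Sulis [1]. Discrete carriers of information, called informons, are generated from their causal predecessors, and a wave function is recovered by sinc interpolation, following Kempf [2]. A lattice path sum is argued in [1] to converge to NRQM as the transferred information becomes infinite and the spacings vanish. The passage to the path integral is formal, and the error estimates assume that this passage is accurate.

The second uses lattice gases, quantum walks or hyperbolic systems [3–5]. A recent rigorous result, which also covers nonlinear equations, gives an error $O(c^{-2})$ for smooth solutions at propagation speed $c$ [5]. Maximal velocity bounds [6] limit the leakage of the Schrödinger evolution out of a cone, but do not identify its best causal substitute.

The third comes from quantum algorithms for low-energy states [7,8]. Zlokapa and Somma [8] apply bounded polynomial approximations of $e^{-itx^2}$ to a square root of the Hamiltonian. In the present variables their polynomials have error $\exp(-\mathrm{const}\cdot c^2T)$ once $c/v$ exceeds an unspecified constant. Their lower bound does not match this dependence on the error, and they leave the discrepancy open.

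This paper finds the exact exponent for every $c>v$ and attains it with a finite process on a fixed lattice. It also determines the optimal polynomial degree in the regime left open in [8], apart from its edges.

Several tools are borrowed. Localizing functions of $\sqrt H$ through the wave equation goes back to Cheeger, Gromov and Taylor [9]. Harmonic comparison functions are used for other approximation problems by Eremenko and Yuditskii [10] and by Wu [11], whose answer for $1/x$ also involves elliptic integrals. The superposition in Lemma 2 is in the spirit of Lax and Levermore [12], and the iteration in Proposition 1(ii) follows [13]. The key step here is to convert the bound on total probability into a Neumann boundary condition, and to solve the resulting free boundary problem.

## II. Informons

Set $\hbar=m=1$ and let $H=-\frac12\nabla^2+V$ on $L^2(\mathbb R^d)$, defined as a form sum. Assume that $V_+\in L^1_{\rm loc}$ and that $V_-$ is form bounded relative to $-\frac12\nabla^2$ with bound less than one. In mass-weighted coordinates this includes all atoms and molecules. Add a constant so that $H\ge0$. Then

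$$\|\nabla u\|^2\le C_H\big(\|\sqrt{2H}\,u\|^2+\|u\|^2\big).\tag{1}$$

Let $\mathcal H_v$ be the spectral subspace of $H$ for $[0,v^2/2]$.

Tile $\mathbb R^d$ by cubes $Q$ of side $l_P$, and give each cube a finite orthonormal family in $L^2(Q)$. An *informon* is one of these functions $e_n$ together with a complex strength $\Gamma_n$. A *generation* is a family of strengths, interpreted as the wave function $\sum\Gamma_ne_n$. Write $\Pi$ for the projection onto the closed span of the $e_n$.

When each cube carries only its normalized indicator function, one may instead use the sinc interpretation of [1]. This replaces $e_n$ by $l_P^{-d/2}\prod_i\operatorname{sinc}(\pi(x_i-x_{n,i})/l_P)$, where $x_n$ is the centre of the cube and $\operatorname{sinc}u=\sin u/u$.

## III. Process

An operator $U$ has *range* $R$ if $1_YU1_X=0$ whenever $\operatorname{dist}(X,Y)>R$. A *causal process* of speed $c$ and duration $T$ is a linear contraction

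$$U:L^2(\mathbb R^d)\to L^2(\mathbb R^d)\otimes\mathfrak h$$

of range $cT$, where $\mathfrak h$ is any Hilbert space of internal states. It is *scalar* if $\mathfrak h=\mathbb C$. Ranges add under composition, so this covers any succession of contractive generations with time step $t_P$ and distance bound $ct_P$. The rules may vary in space and time.

Put $W=e^{-iTH}$. The *statistical error* of $U$ is

$$\epsilon(U)=\sup_{\psi\in\mathcal H_v,\ \|\psi\|=1}\big\|\operatorname{Tr}_{\mathfrak h}|U\psi\rangle\langle U\psi|-|W\psi\rangle\langle W\psi|\big\|_1 .$$

Throughout, $z=x+iy$ and $f_T(z)=e^{-iTz^2/2}$, so that $|f_T(z)|=e^{Txy}$. Let $\mathcal B_\sigma$ be the set of even entire functions with $|F(z)|\le e^{\sigma|y|}$. By Phragmén–Lindelöf, these are the even functions of exponential type at most $\sigma$ that are bounded by one on $\mathbb R$. Define

$$\mathcal E(c,v,T)=\min_{F\in\mathcal B_{cT}}\ \max_{|x|\le v}|F(x)-f_T(x)| .$$

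The minimum exists by Montel's theorem, and $\mathcal E(c,v,T)=\mathcal E(1,v/c,c^2T)$.

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\kappa$. For $0<v<c$, let $a>v$ be the unique solution of

$$c=\frac{2a}{\pi}\big[2\mathbf E-(1-\kappa^2)\mathbf K\big],\qquad \kappa^2=1-v^2/a^2,\tag{2}$$

and put

$$\gamma(c,v)=\frac{a^2}{\pi}\big[2(2-\kappa^2)\mathbf K\mathbf E-3\mathbf E^2-(1-\kappa^2)\mathbf K^2\big].\tag{3}$$

The standard expansions give $\gamma\sim\frac\pi6(c-v)^2$ as $c\downarrow v$, and

$$\gamma(c,v)=\frac\pi8c^2\Big[\log\frac{\pi c}{v}-\frac32+o(1)\Big]\qquad(c/v\to\infty).\tag{4}$$

Call $H$ *asymptotically free* if some sequence of its translates converges to $-\frac12\nabla^2$ in the strong resolvent sense. This holds whenever $V\ge0$ tends to zero at infinity.

**Theorem.** *Let $0<v<c$.*

*(a) For every $H$ there is a scalar causal process with $\|(U-W)|_{\mathcal H_v}\|\le\mathcal E(c,v,T)$, and hence $\epsilon(U)\le2\mathcal E(c,v,T)$.*

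*(b) If $H$ is asymptotically free, every causal process has $\epsilon(U)\ge\frac12\mathcal E(c,v,T)$.*

*(c) As $c^2T\to\infty$, uniformly for $v/c$ in any interval $(0,\theta]$ with $\theta<1$,*

$$\log\mathcal E(c,v,T)=-(1+o(1))\,\gamma(c,v)\,T .$$

Section IV proves (a) and its finite version. Sections V and VI prove (b) and (c).

## IV. A Concrete Example: The Wave Strategy

The strategy of [1] cuts off the Feynman kernel at a distance $\Delta$. Take $d=3$, $V=0$ and $l_P\to0$. One generation then multiplies the zero-momentum amplitude by

$$(2\pi it_P)^{-3/2}\int_{|x|<\Delta}e^{i|x|^2/2t_P}\,dx .$$

The correct factor is one. This factor tends to zero when $\Delta^2\ll t_P$, and a radial integration by parts shows that its modulus is $\Delta\sqrt{2/\pi t_P}+O(1)$ when $\Delta^2\gg t_P$. A different propagator is needed.

Let $q$ be the form of $2H$. For bounded real Lipschitz $\xi$,

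$$\operatorname{Re}q(e^\xi u,e^{-\xi}u)=q(u,u)-\|u\nabla\xi\|^2\ge-\|\nabla\xi\|_\infty^2\|u\|^2 .$$

This gives the Davies–Gaffney bound $\|1_Ye^{-2sH}1_X\|\le e^{-\operatorname{dist}(X,Y)^2/4s}$. For a nonnegative self-adjoint operator, that bound is equivalent to $\cos(s\sqrt{2H})$ having range $|s|$ for all $s$ [14].

If $F\in\mathcal B_\sigma$, then $F(k)\operatorname{sinc}^2(\delta k)$ is an integral of the functions $\cos sk$ over $|s|\le\sigma+2\delta$, by Paley–Wiener. Letting $\delta\to0$ shows that $F(\sqrt{2H})$ is a contraction of range $\sigma$. Choosing the optimal $F\in\mathcal B_{cT}$ proves part (a), by the spectral theorem.

The finite strategy has generation time $T$ and proceeds as follows.

1. Put $c'=c-2\sqrt d\,l_P/T$, assumed larger than $v$. Let $F$ attain $\mathcal E'=\mathcal E(c',v,T)$.
2. Give the initial informons the strengths $\Gamma_n=\langle e_n,\psi\rangle$.
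3. Give each nascent informon the strength $\Gamma_{n'}=\sum_n\langle e_{n'},F(\sqrt{2H})e_n\rangle\,\Gamma_n$.

One generation is the contraction $P=\Pi F(\sqrt{2H})\Pi$, which has range $cT$. Each sum in step 3 is finite, and a finite generation produces a finite generation.

**Proposition 1.** *Let $\psi\in\mathcal H_v$ be a unit vector, and compare generation $j$ with $W^j\psi$ in $L^2$.*

*(i) With one informon per cube and the sinc interpretation, the error is at most $j\mathcal E'+(j+1)Ml_P$, where $M^2=C_H(1+v^2)$.*

*(ii) For every large integer $N$ there is a choice of at most $CN^{d+1}$ informons per cube with error at most $j\mathcal E'+(j+1)Ce^{-N}$. Here $C$ depends only on $H$, $v$ and $l_P$.*

*Proof.* Put $\eta=\|(1-\Pi)|_{\mathcal H_v}\|$. Since $W$ preserves $\mathcal H_v$ and $P$ is a contraction, telescoping gives

$$\|P^j\Pi\psi-\Pi W^j\psi\|\le j(\mathcal E'+\eta).\tag{5}$$

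(i) Poincaré's inequality and (1) give $\eta\le Ml_P/\pi$. Let $S$ be the contraction sending $u$ to the sinc interpretation of $\Pi u$. On functions with spectrum in $[-\pi/l_P,\pi/l_P]^d$, $S$ is the Fourier multiplier $\prod_i\operatorname{sinc}(l_Pk_i/2)$, which differs from one by at most $l_P|k|/\sqrt{24}$. The remaining part of $u$ has norm at most $l_P\|\nabla u\|/\pi$. Hence $\|Su-u\|\le l_P\|\nabla u\|$, and (5) gives the claim.

(ii) Let $G=\operatorname{sinc}(l_P\sqrt{2H}/N)$. It has range $l_P/N$, and $\|\nabla G\|\le CN$ by (1). On $\mathcal H_v$ one has $\|G^{-N}\|\le C$.

Let $Q^*$ be the cube of side $3l_P$ concentric with $Q$, and put $A=1_{Q^*}G1_{Q^*}$. Then $1_QG^N=1_QA^N$. Averaging the output of $A$ over subcubes of side comparable to $1/N$ gives an operator $A_0$ of rank at most $CN^d$ with $\|A-A_0\|\le e^{-1}$, by Poincaré's inequality. By telescoping, $A^N-(A-A_0)^N$ has rank at most $CN^{d+1}$.

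Take as the informons of $Q$ an orthonormal basis of the image of $1_Q[A^N-(A-A_0)^N]$. Writing $\psi=G^Nu$ gives

$$\|1_Q(1-\Pi)\psi\|\le e^{-N}\|1_{Q^*}u\| .$$

Summing squares over $Q$ gives $\eta\le Ce^{-N}$. Now apply (5). ∎

Fix $c,v,l_P$ and take $N=\lceil\gamma T\rceil$. By part (c), a process with $O(T^{d+1})$ informons per cube has error at most $e^{-(\gamma+o(1))T}$ per generation. The lattice need not be refined.

## V. Formal Proof of Emergent NRQM

Both bounds on $\mathcal E$ rest on one harmonic function.

**Lemma 2.** *Equation (2) has a unique solution $a$, which increases with $c$. The function $\gamma$ is continuous, and strictly increasing in $c$. There is a function $b$, harmonic for $y>0$, continuous for $y\ge0$, and $C^1$ up to the real axis except at $\pm v$, whose boundary data $\beta(x)=b(x)$ and $r(x)=\partial_yb(x)$ are even and satisfy*

| | $\beta$ | $r$ |
|---|---|---|
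| $\lvert x\rvert<v$ | $\beta=-\gamma$ | $r\ge c>a$ |
| $v<\lvert x\rvert<a$ | $-\gamma<\beta<0$ | $r=\lvert x\rvert$ |
| $\lvert x\rvert>a$ | $\beta=0$ | $a<r<\lvert x\rvert$ |

*Moreover,*

$$b(z)=cy-\frac y\pi\int\frac{|\beta(s)|\,ds}{(x-s)^2+y^2}\ \ge\ cy-\gamma.\tag{6}$$

*Proof.* For $t>v$ put

$$\Lambda(t)=\frac2\pi\int_v^t\frac{(2s^2-v^2)\,ds}{\sqrt{(s^2-v^2)(t^2-s^2)}} .$$

The substitution $s^2=t^2\cos^2\vartheta+v^2\sin^2\vartheta$ turns this into $\frac2\pi\int_0^{\pi/2}(2s-v^2/s)\,d\vartheta$. Thus $\Lambda$ is smooth and increases strictly from $\Lambda(v)=v$ to infinity, and (2) reads $\Lambda(a)=c$.

For $x>v$, Fubini's theorem and the identity $\int_s^x t\,[(t^2-s^2)(x^2-t^2)]^{-1/2}dt=\pi/2$ give

$$\int_v^x\frac{t\Lambda(t)\,dt}{\sqrt{x^2-t^2}}=\int_v^x\frac{2s^2-v^2}{\sqrt{s^2-v^2}}\,ds=x\sqrt{x^2-v^2}.$$

Integration by parts yields

$$v+\int_v^x\sqrt{\frac{x^2-t^2}{x^2-v^2}}\,\Lambda'(t)\,dt=x.\tag{7}$$

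In the upper half-plane define, with the principal square root,

$$\rho(z)=v+\int_v^a\sqrt{\frac{z^2-t^2}{z^2-v^2}}\,\Lambda'(t)\,dt,\qquad b(z)=\operatorname{Im}\int_a^z\rho .$$

The function $\rho$ extends continuously to the axis, apart from integrable singularities at $\pm v$. There $r=\operatorname{Re}\rho$ and $\beta'=\operatorname{Im}\rho$.

The square root is at least one for $|x|<v$. It is a positive multiple of $i\operatorname{sgn}x$ for $v<|x|<t$. For $|x|>t$ it is positive and increases with $|x|$ to one. Together with (7), these facts give the table, with

$$-\beta(0)=\int_v^a\!\!\int_v^t\sqrt{\frac{t^2-x^2}{x^2-v^2}}\,dx\,\Lambda'(t)\,dt=\int_v^a t\,(\mathbf K-\mathbf E)\,\Lambda'(t)\,dt .$$

In the last integral $\kappa^2=1-v^2/t^2$. The standard derivative formulas for $\mathbf K$ and $\mathbf E$ give

$$\Lambda'(t)=\frac{2}{\pi\kappa^2}\big[(1+\kappa^2)\mathbf E-(1-\kappa^2)\mathbf K\big].$$

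They also show that (3), with $t$ in place of $a$, has derivative $t(\mathbf K-\mathbf E)\Lambda'(t)$ and vanishes at $t=v$. Hence $-\beta(0)=\gamma$, and $\gamma$ increases strictly with $c$.

Finally, $\rho=c+O(z^{-2})$ at infinity. So $b-cy$ is bounded and equals the Poisson integral of $\beta$, which is (6). ∎

The construction approximates the damped function $f_T(1-e^{T\beta})$. The damping leaves exactly the room needed to keep the approximant bounded by one.

**Proposition 3.** *For fixed $0<v<c$, $\ \limsup_{T\to\infty}T^{-1}\log\mathcal E(c,v,T)\le-\gamma(c,v)$.*

*Proof.* Choose $v<v_1<c_1<c$ and put $\delta=(c-c_1)/5$. Let $a,b,\beta$ be those of Lemma 2 for $(c_1,v_1)$, and put $\gamma_1=\gamma(c_1,v_1)$. Constants $C$ below do not depend on $T$.

*The weight.* Convolve $b(x+i|y|)$ in $x$ with a smooth even probability density supported in $|x|\le\min(\delta,v_1-v)$, and add $4\delta|y|$. Call the result $B(z)$.

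Its boundary value $\beta_1\le0$ is smooth. It equals $-\gamma_1$ on $[-v,v]$ and vanishes for $|x|\ge a+\delta$. For $y>0$, $B$ is $(c_1+4\delta)y$ plus the Poisson integral of $\beta_1$. So $B$ is Lipschitz, is smooth up to the axis from each side, and satisfies $B\le(c-\delta)|y|$. By Lemma 2,

$$\partial_yB(x+i0)\ge\min(|x|,a)+3\delta .$$

In particular $B$ is subharmonic on $\mathbb C$.

For a smooth function $g$ on $\mathbb R$, write $\tilde g(z)=\sum_{j=0}^3g^{(j)}(x)(iy)^j/j!$, so that $\bar\partial\tilde g=g^{(4)}(x)(iy)^3/12$. There are constants $y_0,Y>0$ such that, for $|x|\le a+2\delta$,

$$B\ge(|x|+\delta)|y|\quad\text{if }|x|\ge a+\delta\text{ or }|y|\ge Y,\tag{8}$$

$$B\ge\operatorname{Re}\tilde\beta_1+(|x|+\delta/2)|y|\quad\text{if }|y|\le2y_0.\tag{9}$$

The first case of (8) holds because $B/y$ increases with $y>0$, by the Poisson formula, and $\beta_1(x)=0$. The second holds because $B\ge(c_1+4\delta)|y|-\gamma_1$ and $c_1>a$. Inequality (9) follows from Taylor's formula, since $\operatorname{Re}\tilde\beta_1=\beta_1+O(y^2)$.

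*An almost analytic approximant.* Let $\chi\in C_c^\infty(-a-2\delta,a+2\delta)$ equal one on $[-a-\delta,a+\delta]$. Let $\zeta\in C_c^\infty(-2,2)$ equal one on $[-1,1]$. Put

$$u_0=f_T\,\tilde\chi\,\big[\zeta(y/Y)-\zeta(y/y_0)\,e^{T\tilde\beta_1}\big].$$

Its support lies in a fixed compact set, and $u_0=f_T(1-e^{T\beta_1})$ on $\mathbb R$. Applying (8) to the first term and (9) to the second gives

$$|\bar\partial u_0|\le CT|y|^3e^{-T\delta|y|/2}e^{TB}\le CT^{-2}e^{TB}.$$

*The correction.* Choose a fixed $\alpha>0$ so small that $\mu(z)=\operatorname{sinc}^2(\alpha z)$ has no zero on that compact set. Hörmander's theorem [15] states that, for subharmonic $\varphi$, the equation $\bar\partial u=g$ has a solution with

$$\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\varphi}$$

whenever the right side is finite. Apply it with $\varphi=2TB$ and $g=\bar\partial u_0/\mu$.

On the disc $D$ of radius $1/T$ about $z$, the function $TB$ varies by $O(1)$. The Cauchy–Pompeiu formula therefore gives

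$$|u(z)|\le C\big(T\|u\|_{L^2(D)}+T^{-1}\sup_D|g|\big)\le CT^{-1}(1+|z|)^2e^{TB(z)} .$$

The function $F=u_0-\mu u$ is entire. Since $|\mu|\le C(1+|z|)^{-2}e^{2\alpha|y|}$, for large $T$ we obtain

$$|F-u_0|\le e^{TB+2\alpha|y|}.$$

Thus $F$ has exponential type at most $cT$. On $\mathbb R$,

$$|F|\le(1-e^{T\beta_1})+e^{T\beta_1}=1,\qquad|F-f_T|\le2e^{T\beta_1}.$$

The even part of $F$ lies in $\mathcal B_{cT}$ and has error at most $2e^{-\gamma_1T}$ on $[-v,v]$. Let $(c_1,v_1)\to(c,v)$. ∎

## VI. Errors

### A. Reduction to a scalar function

This subsection proves part (b). Write $\epsilon=\epsilon(U)$. For unit vectors $\psi,\psi_0\in\mathcal H_v$, polarization gives

$$\big\|\operatorname{Tr}_{\mathfrak h}|U\psi\rangle\langle U\psi_0|-|W\psi\rangle\langle W\psi_0|\big\|_1\le2\epsilon .$$

Fix $\psi_0$ and apply this operator to $W\psi_0$. With $\xi=(\langle W\psi_0|\otimes1)U\psi_0\in\mathfrak h$, it follows that $A=(1\otimes\langle\xi|)U$ is a scalar causal process satisfying $\|(A-W)|_{\mathcal H_v}\|\le2\epsilon$.

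Translate $A$ along the sequence that makes $H$ free, and take a weak limit point. Norm bounds and ranges survive weak limits. Bounded continuous functions of the translated Hamiltonians converge strongly, and continuous cutoffs exhaust the free spectral subspace. We may therefore assume $V=0$.

Now average the translates of $A$ over growing cubes and take a weak limit point again. The result is a Fourier multiplier $m(k)$ with

$$|m|\le1,\qquad|m(k)-e^{-iT|k|^2/2}|\le2\epsilon\quad(|k|\le v).$$

Its kernel is supported in the ball of radius $cT$. By Paley–Wiener–Schwartz, the even part of $z\mapsto m(z,0,\dots,0)$ lies in $\mathcal B_{cT}$. Hence $\mathcal E\le2\epsilon$. ∎

The same bound holds for lattice contractions of range $cT$ with the sinc interpretation, when $V=0$ and $l_Pv<\pi$. One averages over lattice translations, and $m$ is then a trigonometric polynomial.

### B. The exponent cannot be improved

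**Proposition 4.** *Fix $0<v<c$ and let $T_n\to\infty$. Let $F_n$ be even entire functions with $|F_n(z)|\le e^{(c+o(1))T_n|y|}$, where the $o(1)$ is locally uniform in $z$. Then*

$$\liminf T_n^{-1}\log\max_{[-v,v]}|F_n-f_{T_n}|\ge-\gamma(c,v).$$

*Proof.* Suppose that along a subsequence the error is at most $e^{-\gamma'T_n}$, with $\gamma'>\gamma(c,v)$. Put

$$R_n=F_n/f_{T_n},\qquad g_n=1+e^{-\gamma'T_n}-R_n .$$

The subharmonic functions $T_n^{-1}\log|g_n|$ and $T_n^{-1}\log|R_n|$ are locally bounded above. The first tends to zero where $x>c$ and $y>0$, and the second tends to zero at the origin.

Such a sequence has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function, unless it tends to $-\infty$ locally uniformly [16]. We obtain subharmonic limits $\phi$ and $\omega$, both invariant under $z\mapsto-z$. They satisfy

$$\omega\le c|y|-xy,\qquad\phi^+=\omega^+,\qquad\max(\phi,\omega)\ge0.\tag{10}$$

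The last two relations come from $1\le g_n+R_n\le2$. All three hold almost everywhere, and hence everywhere, since a subharmonic function is the limit of its disc averages. Also $\phi\le-\gamma'$ on $[-v,v]$, by the two-constants theorem in a disc slit along that segment.

*Step 1: the reflection $\hat\phi(z)=\phi(x+i|y|)$ is subharmonic.* On any compact real interval, $|R_n|\le1$ for large $n$, so $|\arg g_n|<\pi/2$ there. Let $\chi\ge0$ be a test function, even in $y$. Green's formula and the Cauchy–Riemann equations give

$$\int_{y>0}\log|g_n|\,\nabla^2\chi\ \ge\int_{\mathbb R}\chi\,\partial_y\log|g_n|\,dx=\int_{\mathbb R}\partial_x\chi\,\arg g_n\,dx\ \ge-\frac\pi2\int_{\mathbb R}|\partial_x\chi|\,dx .$$

Dividing by $T_n$ and passing to the limit shows that $\hat\phi$ is a subharmonic distribution. Its subharmonic representative equals $\phi$ on the axis as well, because a subharmonic function is also the limit of its half-disc averages.

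*Step 2: comparison.* Take any $c_1\ge c$ with $\gamma_1=\gamma(c_1,v)\le\gamma'$. Let $a,b,\beta,r$ be those of Lemma 2 for $(c_1,v)$, and put $\Phi=b-xy$. We claim that, for $y\ge0$,

$$\phi\le\Phi\quad(x\le a),\qquad\omega\le\Phi\quad(x\ge a).\tag{11}$$

By (6), $b(a+iy)/y$ increases strictly with $y$, from the limit $r(a)=a$. So $\Phi(a+iy)>0$ for $y>0$. Wherever $\Phi>0$, (10) gives $(\phi-\Phi)^+=(\omega-\Phi)^+$. Consequently

$$\Xi=\begin{cases}(\phi-\Phi)^+,&x\le a,\\(\omega-\Phi)^+,&x\ge a,\end{cases}$$

is subharmonic for $y>0$ and upper semicontinuous for $y\ge0$. By (6), (10) and $a<c_1$, it is bounded by $\gamma_1$. On the axis it vanishes for $|x|\le v$ and for $|x|\ge a$.

Suppose that $\sup\Xi>0$. By the maximum principle for bounded functions, the supremum is attained at a real point $x_0$ with $v<|x_0|<a$. Since $\phi$ and $\beta$ are even on $\mathbb R$, we may take $x_0>0$.

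On $(v,a)$ one has $\partial_y\Phi=r-x=0$, so the reflection $\hat\Phi$ is harmonic near $x_0$. By Step 1, $\hat\phi-\hat\Phi$ is subharmonic there. It has a local maximum at $x_0$, so it is constant nearby. Thus $\Xi$ attains its supremum in the interior and is a positive constant. This contradicts upper semicontinuity at the origin, and proves (11).

*Step 3: contradiction.* Apply (11) with $c_1=c$, and again with some admissible $c_1>c$. Call the two sets of data $(a_0,\Phi_0)$ and $(a_1,\Phi_1)$, and choose $x\in(a_0,a_1)$.

By Lemma 2, $\Phi_1(x)<0$, while $\Phi_0(x)=0$ and $\partial_y\Phi_0(x)<0$. For small $y>0$, therefore,

$$\phi(x+iy)\le\Phi_1(x+iy)<0,\qquad\omega(x+iy)\le\Phi_0(x+iy)<0 .$$

This contradicts (10). ∎

### C. The non-relativistic limit

To finish part (c), scale to $c=1$. It suffices to treat sequences with $T\to\infty$ along which $v$ converges. If the limit of $v$ is positive, Propositions 3 and 4 apply, because $\mathcal E$ is monotone in $v$ and $\gamma$ is continuous. If $v\to0$, then by (4) we must show that

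$$\log(1/\mathcal E)\sim\tfrac\pi8\,T\log(1/v).$$

Let $v\le v_0<1/3$. Suppose that $F$ obeys the growth bound of Proposition 4 with $c=1$, and has error $\varepsilon\le1$ on $[-v,v]$. On the unit disc, $|F-f_T|\le e^{3T}$ for large $T$.

The Green function $\log|(z+\sqrt{z^2-v^2})/v|$ is at most $\log(3v_0/v)$ for $|z|\le v_0$. Its level curve at height $\log(1/v)$ lies in the unit disc. The two-constants theorem therefore gives

$$\max_{|z|\le v_0}\log|F-f_T|\le3T+\frac{\log(1/3v_0)}{\log(1/v)}\log\varepsilon.\tag{12}$$

*Lower bound on the error.* Combine (12) with Proposition 4 on $[-v_0,v_0]$:

$$\limsup\frac{\log(1/\varepsilon)}{T\log(1/v)}\le\frac{\gamma(1,v_0)+3}{\log(1/3v_0)} .$$

By (4), the right side tends to $\pi/8$ as $v_0\to0$.

*Upper bound on the error.* Fix $0<\lambda<\pi/8$ and $0<\sigma<1$. By Proposition 3, (4) and (12) with $v=v_0$, for large $T$ there is $F_0\in\mathcal B_T$ with

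$$|F_0-f_T|\le C^Tv_0^{\pi T/8}\qquad(|z|\le v_0),$$

where $C$ is absolute.

Let $s(z)=\operatorname{sinc}\sigma z$, and let $n$ be an even integer in $[\lambda T-2,\lambda T]$. On the same disc $|s|\ge1/2$, so $(f_T-F_0)/s^n$ is bounded by $K=(2C)^Tv_0^{\pi T/8}$. Let $p$ be its Taylor polynomial of degree less than $n$, and put $F_1=F_0+s^np$.

Write $h(x)=\min(\sigma|x|,1)$. Cauchy's estimates and Schwarz's lemma show that

$$(n+1)K\big(h(x)/\sigma v_0\big)^n\tag{13}$$

bounds $|F_1-f_T|$ for real $|x|\le v_0$, and bounds $|F_1-F_0|$ for real $|x|\ge v_0$.

The entire function $w=(1-s^2)^{n/2}$ satisfies $(h/2)^n\le w\le\min(1,|x|^n)$ on $\mathbb R$. Since $\lambda<\pi/8$, we can fix $v_0$ so small that (13) is at most $w$ for all large $T$. Then $F=F_1(1-w)$ satisfies $|F|\le(1+w)(1-w)\le1$ on $\mathbb R$, so $F\in\mathcal B_{(1+\sigma)T}$. Moreover $|F-f_T|\le2|x|^n$ for $|x|\le v_0$. Hence

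$$\mathcal E(1+\sigma,v,T)\le2v^{\lambda T-2}\qquad(v\le v_0).$$

Rescale to $c=1$, and let $\sigma\to0$ and $\lambda\to\pi/8$. This completes the proof of the Theorem. ∎

## VII. Process and Operators

The optimum can also be approached with exact conservation of probability and arbitrarily short generations.

**Proposition 5.** *Let $V\ge0$ and $t_P=T/n$ with $n$ even. There is a unitary walk with $2(d+2)$ internal states, consisting of $n$ steps of range $ct_P$, whose statistical error is at most $4\varepsilon$, where $\varepsilon=\mathcal E(c,v,T)+\frac23(cvt_P)^2$.*

*Proof.* On the form domain put $D\psi=(\nabla\psi,\sqrt{2V}\psi)$, so that $D^*D=2H$. Let

$$\mathcal D=\begin{pmatrix}0&D^*\\D&0\end{pmatrix}.$$

For bounded real Lipschitz $\xi$, the operator $e^\xi\mathcal De^{-\xi}-\mathcal D$ has norm at most $\|\nabla\xi\|_\infty$. Hence $\|e^\xi e^{is\mathcal D}e^{-\xi}\|\le e^{|s|\|\nabla\xi\|_\infty}$. Taking large multiples of truncated distance functions for $\xi$ shows that $e^{is\mathcal D}$ has range $|s|$.

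Put $\delta=ct_P$. From the optimal $F$ form the Levitan polynomial [17]

$$p(k)=\sum_{j\in\mathbb Z}F(k+\pi j/\delta)\operatorname{sinc}^2(\delta k+\pi j).$$

The weights sum to one, so $|p|\le1$ and $|p-F|\le\frac23\delta^2k^2$ on $\mathbb R$. By Poisson summation, $p$ is an even trigonometric polynomial with frequencies in $2\delta\mathbb Z\cap[-n\delta,n\delta]$.

Every polynomial in $w$ of degree at most $n$ that is bounded by one on $|w|=1$ is the upper left entry of $C_n\operatorname{diag}(w,1)C_{n-1}\cdots\operatorname{diag}(w,1)C_0$ for some $C_j\in U(2)$ [18]. Take $w=e^{2i\delta k}$. Alternating the coins $C_j$ with $\operatorname{diag}(e^{i\delta\mathcal D},e^{-i\delta\mathcal D})$ then gives a unitary with upper left block $p(\mathcal D)$.

Since $p$ is even, this block acts on the scalar component as $p(\sqrt{2H})$, which is within $\varepsilon$ of $W$ on $\mathcal H_v$. That component contributes at most $2\varepsilon$ to the statistical error. The other internal states carry probability at most $2\varepsilon$. ∎

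The Theorem also determines the cost of the polynomial method of [8].

**Corollary 6.** *Let $n$ be the least degree of a polynomial that is bounded by one on $[-1,1]$ and lies within $e^{-L}$ of $e^{-i\tau x^2}$ on $[-v,v]$. If $\tau v^2\ge1$, $L/\tau v^2\to\infty$ and $L\log L=o(\tau)$, then*

$$n\sim n_0=\sqrt{\frac{32}{\pi}\,\frac{\tau L}{\log(L/\tau v^2)}} .$$

*Proof.* For fixed $\alpha>0$ put $T=2\tau$ and $c=\alpha n_0/T$. The hypotheses give $c\to0$, $c/v\to\infty$, $c^2T\to\infty$ and $L=o(n_0)$. By (4), $\gamma(c,v)T\sim\alpha^2L$.

Let $\alpha>1$. The optimal $F\in\mathcal B_{\alpha n_0}$ has error $o(e^{-L})$. Its growth bound on a fixed thin Bernstein ellipse shows that truncating its Chebyshev series at degree $\alpha^2n_0$ costs $e^{-\Omega(n_0)}=o(e^{-L})$. Normalizing the truncation gives an admissible polynomial.

Let $\alpha<1$, and let $p$ be admissible of degree at most $\alpha n_0$. We may take $p$ even. The Bernstein–Walsh inequality gives $|p(cz)|\le e^{(1+o(1))c^2T|y|}$ locally uniformly. The lower bound in Section VI C uses only this growth condition. So the error of $p$ is at least $e^{-(\alpha^2+o(1))L}$, a contradiction. ∎

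In the notation of [8], $\tau=t\lambda$ and $v^2=\Delta/\lambda$. The query bounds given there for this regime are $\Omega(\sqrt\tau)$ and $O(\sqrt{\tau L})$. Corollary 6 shows that neither is the true order of the polynomial degree.

## VIII. Conclusion

NRQM emerges from a finite causal process without infinite information transfer, vanishing lattice spacing or smoothness of the potential. Any speed $c>v$ gives exponential accuracy, and (3) is the best exponent that can hold for all potentials. For a fixed time and energy the optimal error satisfies

$$\log\mathcal E\sim-\frac\pi8\,\frac{mc^2T}{\hbar}\,\log\frac cv\qquad(c\to\infty).$$

The results have definite limits. The $o(1)$ term is not made explicit, and accuracy is asserted at the prescribed times only. The lattice process is a contraction, while the exactly unitary walk is continuous in space. For several particles, causality means finite speed in configuration space, so nothing is claimed about Bell locality or measurement.
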